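\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Super-positivity]{Super-positivity of L-functions of weight two\\ newforms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self dual L-function is super-positive if its completion has non-negative derivatives at $s=1/2$ and positive derivatives at every real $s>1/2$. We prove unconditionally that, for every large integer $q$, at least 98.5\% of the newforms of weight $2$ and level $q$ have a super-positive L-function, and at least 98.9\% have no real zero $s>1/2$. Goldfeld and Huang obtained 12\% and 49\% for prime $q$. We also show that for almost all of these forms no central derivative of order at least $k(q)$ is negative, however slowly $k(q)$ tends to infinity.
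\end{abstract}

\maketitle

\section{Introduction}

Let $H_2(q)$ be the set of normalized newforms of weight $2$ for $\Gamma_0(q)$. For $f\in H_2(q)$ let $\Lambda(s,f)=\ve_f\Lambda(1-s,f)$ be the completed L-function. One says that $L(s,f)$ has the \emph{super-positivity} property if, for every $k\ge0$, we have $\Lambda^{(k)}(1/2,f)\ge0$ and $\Lambda^{(k)}(\sigma,f)>0$ for all $\sigma>1/2$, and if $\Lambda^{(k)}(1/2,f)>0$ implies $\Lambda^{(k+2)}(1/2,f)>0$. The name is due to Yun and Zhang \cite{YZ}. By an argument of Stark and Zagier \cite{SZ}, the property holds whenever $L(s,f)$ does not vanish in the triangle
\[
 \mathcal R=\{\sigma+it \mid 1/2<\sigma<1,\ |t|\le\sigma-1/2\}.
\]

Goldfeld and Huang found infinitely many super-positive forms of level one in \cite{GH16}. In \cite{GH18} they proved that at least 12\% of the forms in $H_2(q)$ are super-positive when $q$ is a large prime. We know of no later improvement for this family. Our main theorem is the following.

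\begin{theorem}\label{thm:SP}
For every sufficiently large integer $q$, the function $L(s,f)$ has the super-positivity property for at least $98.5\%$ of the forms $f\in H_2(q)$. In fact, for at least this proportion, $L(s,f)$ has no zero in $\mathcal R$ and vanishes to order at most $3$ at $s=1/2$.
\end{theorem}

For real zeros a shorter argument gives slightly more. The corresponding proportion in \cite{GH18} is 49\%.

\begin{theorem}\label{thm:RZ}
For every sufficiently large integer $q$, at least $98.9\%$ of the forms $f\in H_2(q)$ satisfy $L(\sigma,f)>0$ for all $\sigma>1/2$.
\end{theorem}

If the first few derivatives are left out, the proportion becomes 100\%.

\begin{theorem}\label{thm:high}
Let $k(q)\to\infty$ as $q\to\infty$. For a proportion $1-o(1)$ of the forms $f\in H_2(q)$ we have $\Lambda^{(k)}(1/2,f)>0$ for all $k\ge k(q)$ with $(-1)^k=\ve_f$.
\end{theorem}

The derivatives of the other parity vanish. For prime $q$, Kowalski, Michel and VanderKam \cite{KMV} showed that a fixed derivative of high order is non-zero for most forms of the right parity. Theorem \ref{thm:high} determines the sign, and does so for all high orders at once.

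The proofs in \cite{GH18} follow Conrey and Soundararajan \cite{CS} in counting zeros with Selberg's lemma. We proceed differently. Regard $\Lambda(s,f)$, divided by $s-1/2$ if $f$ is odd, as a function of $w=(s-1/2)^2$. By theorems of Guo and of Gross--Zagier it is non-negative at $w=0$. Hence a failure of super-positivity forces \emph{two} zeros in $\Re w\ge0$. We use a mollifier which is also an entire function of $w$. In \S\ref{sec:near} we show that the fluctuation of the mollified function has asymptotically uncorrelated coordinates in a basis of Bessel functions. In \S\ref{sec:SP} we exhibit an ellipsoid in these coordinates inside which two such zeros are impossible, and apply Chebyshev's inequality.

For prime level, mollified moments closely related to ours were computed by Iwaniec--Sarnak \cite{IS} and in \cite{KMV}. Our way of extracting them from averages of ratios is borrowed from Conrey--Snaith \cite{CSn}, although no conjecture is used here. The arguments in \S\ref{sec:away} and \S\ref{sec:weights} adapt ideas of Selberg \cite{Sel} and Kowalski--Michel \cite{KM99}.

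\begin{remark}
The Riemann hypothesis for $L(s,f)$ implies super-positivity, so the true proportion in theorem \ref{thm:SP} should be 100\%. We do not prove this. Our argument treats a central zero of order four as a failure, so it cannot reach 100\% without also showing that such zeros occur for a vanishing proportion of forms.
\end{remark}

\section{Preliminaries}

Throughout, $q\to\infty$ through the integers, $B$ denotes an absolute constant which may change from line to line, and zeros are counted with multiplicity. Put
\[
 Q=\frac{\sqrt q}{2\pi},\qquad \cL=\log Q,\qquad \delta_q=\frac{\log\log q}{\log q}.
\]
We have $L(s,f)=\sum\lambda_f(n)n^{-s}$ with $|\lambda_f(n)|\le\tau(n)$, and $\Lambda(s,f)=Q^s\Gamma(s+\frac12)L(s,f)$. If $G$ is an even or odd entire function, we define $\wt G$ by $G(z)=\wt G(z^2)$ or $G(z)=z\wt G(z^2)$ respectively.

\subsection{Positivity at the central point}

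\begin{lemma}\label{lem:pos}
Let $f\in H_2(q)$. Then $L(1/2,f)\ge0$. If $\ve_f=-1$, then $L'(1/2,f)\ge0$.
\end{lemma}

\begin{proof}
Guo \cite{Guo} proved that $L(1/2,\pi)\ge0$ for every cuspidal representation $\pi$ of $\mathrm{PGL}_2$. Let $\ve_f=-1$. By Waldspurger's theorem (see \cite[Theorem B]{FH}) there is an imaginary quadratic field, with character $\chi$, in which all primes dividing $2q$ split and for which $L(1/2,f\otimes\chi)\ne0$. This value is then positive. By the Gross--Zagier formula \cite{GZ}, $L'(1/2,f)L(1/2,f\otimes\chi)$ is a positive multiple of a N\'eron--Tate height, so it is non-negative.
\end{proof}

\subsection{The approximate functional equation}
We use the variable $z=(s-1/2)\cL$. Let $L_f(z)$ be the continuation of $\sum_{(n,q)=1}\lambda_f(n)n^{-1/2-z/\cL}$, and put
\[
 \xi_f(z)=e^z\,\Gamma(1+z/\cL)L_f(z),\qquad
 Y_f(z)=\prod_{p\mid q}\frac{1-\lambda_f(p)p^{-1/2}}{1-\lambda_f(p)p^{-1/2-z/\cL}},\qquad
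 \Lambda_f=Y_f\xi_f .
\]
Then $\Lambda_f(z)$ is a positive constant multiple of $\Lambda(1/2+z/\cL,f)$. The function $\wt\Lambda_f$ is real and entire of order $1/2$, and by lemma \ref{lem:pos},
\begin{equation}\label{eq:pos}
 \wt\Lambda_f(0)\ge0,\qquad \wt\Lambda_f(w)>0\quad\text{for large } w>0.
\end{equation}
The functional equation reads $\xi_f(z)=\ve_fX_f(z)\xi_f(-z)$, where $X_f(z)=Y_f(-z)/Y_f(z)$. For $p\mid q$ we have $|\lambda_f(p)|\le p^{-1/2}$, so $Y_f'/Y_f\ll\delta_q$ in any fixed vertical strip. Since $|X_f(it)|=1$, in such a strip we get
\begin{equation}\label{eq:X}
 X_f(z)\ll1,\qquad X_f'(z)\ll\delta_q .
\end{equation}
On compact sets both $X_f$ and $Y_f$ are $1+O(\delta_q)$.

Fix $0<\eta<1/100$. Let $g(v)=\int\kappa(x)e^{vx}dx$, where $\kappa$ is smooth, even, supported in $[-\eta/2,\eta/2]$, and of integral $1$. Thus $g(v)\ll_A e^{\eta|\Re v|/2}(1+|v|)^{-A}$. Define
\[
 D_f(z)=\frac1{2\pi i}\int_{(c)}\xi_f(z+v)g(v)\frac{dv}v,\qquad
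 D_f(z_1,z_2)=\frac1{2\pi i}\int_{(c)}\xi_f(z_1+v)\xi_f(z_2+v)g(v)\frac{dv}v,
\]
where $c>0$ is such that the arguments of $\xi_f$ have real part at least $1$. Taking $c$ to be a large multiple of $\cL$ shows that these Dirichlet series may be truncated at $Q^{1+\eta}$ and $Q^{2+2\eta}$ respectively. The error is $O(q^{-100})$, uniformly in fixed vertical strips, and we shall ignore it.

\begin{lemma}\label{lem:AFE}
For $z$ in a fixed vertical strip,
\begin{equation}\label{eq:AFE1}
 \xi_f(z)=D_f(z)+\ve_fX_f(z)D_f(-z)+O\Big(\delta_q\int_{\mathbb R}|\xi_f(it)g(z+it)|\,dt\Big).
\end{equation}
For fixed $z_1,z_2$ and $c=1+|z_1|+|z_2|$,
\begin{equation}\label{eq:AFE2}
\begin{split}
 \xi_f(z_1)\xi_f(z_2)&=D_f(z_1,z_2)+D_f(-z_1,-z_2)\\
 &\qquad+O\Big(\delta_q\int_{(c)}|\xi_f(v-z_1)\xi_f(v-z_2)g(v)\,dv|\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's theorem and the functional equation give
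\[
 \xi_f(z)=D_f(z)+\frac{\ve_f}{2\pi i}\int_{(c)}X_f(z-v)\xi_f(v-z)g(v)\frac{dv}v .
\]
Replace $X_f(z-v)$ by $X_f(z)$. The quotient $(X_f(z-v)-X_f(z))/v$ is holomorphic and $O(\delta_q)$ by \eqref{eq:X}. Moving the resulting error integral to $\Re v=\Re z$ gives \eqref{eq:AFE1}. For \eqref{eq:AFE2} we start in the same way, and use $\ve_f^2=1$ and $X_f(z_1-v)X_f(z_2-v)=1+O(\delta_q|v|)$ on $\Re v=c$.
\end{proof}

\subsection{The Petersson trace formula}
Let $\lambda(p)$, for $p\nmid q$, be independent random variables with the Sato--Tate distribution on $[-2,2]$. Define $\lambda(n)$ for $(n,q)=1$ by the Hecke relations, so that $\E[\lambda(m)\lambda(n)]=\delta_{m,n}$. By a \emph{polynomial of length $X$} we mean a sum $U=\sum_{n\le X,\,(n,q)=1}a_n\lambda(n)$, and $U_f$ denotes its value at $\lambda=\lambda_f$. Lengths multiply when polynomials are multiplied. Put
\[
 Z(s,f)=\sum_{(n,q)=1}\frac{\lambda_f(n^2)}{n^s}=\frac{L^{(q)}(s,\sym^2f)}{\zeta^{(q)}(2s)},\qquad Z_f=Z(1,f)>0,
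\]
where the superscript indicates that the Euler factors at $p\mid q$ are removed.

\begin{lemma}\label{lem:PTF}
If $U$ and $V$ are polynomials of lengths $X=q^{1+\eta}$ and $Y=q^{1-10\eta}$, then
\[
 \frac1{|H_2(q)|}\sum_{f\in H_2(q)}\frac{U_fV_f}{Z_f}=\E[UV]+O\Big(q^{-\eta/4}\big(\E|U|^2\,\E|V|^2\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
For $(mn,q)=1$, the formula of Barrett, Burkhardt, DeWitt, Dorward and Miller \cite[Proposition 4.1]{BBDDM} states that
\begin{equation}\label{eq:new}
 \sum_{f\in H_2(q)}\frac{\lambda_f(m)\lambda_f(n)}{Z_f}
 =\frac1{12}\sum_{dr=q}\mu(d)\,r\prod_{p^2\mid r}(1-p^{-2})
 \sum_{\substack{\ell\mid d^\infty\\(\ell,r)=1}}\frac{\Delta_r(m,n\ell^2)}{\ell}.
\end{equation}
Here $\Delta_r$ is the Petersson sum over an orthonormal basis of all cusp forms of weight $2$ and level $r$, so that
\[
 \Delta_r(m,n)=\delta_{m,n}-2\pi\sum_{r\mid c}\frac{S(m,n;c)}cJ_1\Big(\frac{4\pi\sqrt{mn}}c\Big).
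\]
Let $a_m,b_n$ be the coefficients of $U,V$, normalized by $\sum|a_m|^2=\sum|b_n|^2=1$. Put $\Sigma=r\sum a_mb_n\Delta_r(m,n\ell^2)$. Choose the basis to consist of eigenforms of the Hecke operators prime to $r$. Deligne's bound and the large sieve inequality \cite[Theorem 1]{DFI} give
\[
 \Sigma\ll q^\epsilon\tau(\ell^2)(r+X)^{1/2}(r+Y)^{1/2}.
\]
Since $\sum_{\ell\mid q^\infty}\tau(\ell^2)\ell^{-\epsilon}\ll q^\epsilon$, the terms of \eqref{eq:new} with $r<q^{1-2\eta}$ or $\ell>q^\eta$ contribute $O(q^{1-\eta/3})$.

For the other terms we use the Kloosterman expansion. By Weil's bound, the moduli $c>q^{10}$ contribute $O(1)$ to $\Sigma$. For $c\le q^{10}$ we have $4\pi\ell\sqrt{XY}\le c$, so the power series of $J_1$ separates $m$ and $n$. Opening the Kloosterman sum and applying Cauchy's inequality gives
\[
 \Big|\sum_{m,n}a'_mb'_nS(m,n\ell^2;c)\Big|\le(c+X)^{1/2}(c+Y\ell^2)^{1/2}
\]
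whenever $|a'_m|\le|a_m|$ and $|b_n'|\le|b_n|$. Hence the off-diagonal part of $\Sigma$ is
\[
 \ll q^\epsilon\ell\sqrt{XY}(X/r)^{1/2}\ll q^{1-2\eta+\epsilon}.
\]
The diagonal occurs only for $\ell=1$. Finally, by the dimension formula \cite{Mar},
\[
 |H_2(q)|=\frac1{12}\sum_{dr=q}\mu(d)\,r\prod_{p^2\mid r}(1-p^{-2})+O(q^{1/2+\epsilon})\gg\varphi(q).\qedhere
\]
\end{proof}

We shall correct the harmonic weight $1/Z_f$ at the small primes. Fix $p_0$. For each $p\le p_0$ fix a polynomial $W_p$ which is non-negative on $[-2,2]$ and has Sato--Tate mean $1$. These will be chosen in \S\ref{sec:weights}, and implied constants may depend on them. Put $W=\prod_{p\le p_0,\,p\nmid q}W_p(\lambda(p))$ and
\[
 \cA(\alpha_f)=\frac{\sum_f\alpha_fW_f/Z_f}{\sum_fW_f/Z_f},\qquad
 \|\alpha_f\|=\cA(|\alpha_f|^2)^{1/2},\qquad \E_W[U]=\E[WU].
\]
By lemma \ref{lem:PTF}, the denominator is asymptotic to $|H_2(q)|$, and for $U,V$ of lengths $q^{1+\eta}$, $q^{1-11\eta}$ we have
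\begin{equation}\label{eq:model}
 \cA(U_fV_f)=\E_W[UV]+O\Big(q^{-\eta/4}\big(\E|U|^2\,\E|V|^2\big)^{1/2}\Big).
\end{equation}

\section{Ratios of random Euler products}

We drop the subscript $f$ when $\lambda_f$ is replaced by $\lambda$. For $\Re z\ge1$ the random Euler products $L(z)^{\pm1}$ converge in every mean, and a prime-by-prime calculation gives $\E|L(z)|^{\pm m}\ll_m\cL^{O_m(1)}$. Consequently the error in \eqref{eq:model} will always save a power of $q$.

\begin{lemma}\label{lem:ratio}
Let $a,b,v_1,v_2$ have real parts at least $1$, and put $\Delta=|a-v_1|+|b-v_2|$. Then
\[
 \E_W\Big[\frac{L(a)L(b)}{L(v_1)L(v_2)}\Big]\ll(1+\Delta)^B .
\]
If the four variables are fixed and $q\to\infty$, this expectation tends to
\[
 \frac{(a+v_1)(a+v_2)(b+v_1)(b+v_2)}{4v_1v_2(a+b)(v_1+v_2)}.
\]
In particular, $\E_W[L(a)/L(v)]\to(a+v)/(2v)$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,y_1,y_2$ be the values of $p^{-1/2-z/\cL}$ at $z=a,b,v_1,v_2$, and let $m_p=\min(1,\Delta\log p/\cL)$. Then $x_j-y_j\ll p^{-1/2-1/\cL}m_p$. The local expectation at $p$ is holomorphic in the unit polydisc and equals $1$ when $x=y$. For $p>p_0$, Taylor expansion therefore shows that it is
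\[
 1+x_1x_2+y_1y_2+y_1^2+y_2^2-(x_1+x_2)(y_1+y_2)+O(p^{-3/2}m_p).
\]
For every $p$ it is $1+O(p^{-1-2/\cL}m_p+p^{-3/2}m_p)$. The bound follows, because $\sum_pp^{-1-2/\cL}m_p\ll\log(2+\Delta)$.

Write $\zeta_*(z)=\zeta(1+z/\cL)$. The Euler factors of
\[
 \frac{\zeta_*(a+b)\zeta_*(v_1+v_2)\zeta_*(2v_1)\zeta_*(2v_2)}{\zeta_*(a+v_1)\zeta_*(a+v_2)\zeta_*(b+v_1)\zeta_*(b+v_2)}
\]
have the same expansion. For fixed variables $m_p\ll\log p/\cL$. So the expectation is $1+O(\delta_q)$ times this quotient, after allowing for the primes $p\le p_0$ and $p\mid q$. This gives the limit. The last statement is the case $b=v_2$.
\end{proof}

\section{Mollification near the critical point}\label{sec:near}

\subsection{Choosing the mollifier}
Fix $1/2\le\theta<1$ and take $\eta=(1-\theta)/100$. Write $1/L_f(z)=\sum\mu_f(n)n^{-1/2-z/\cL}$. For a smooth function $u$ supported in $[-\eta,\theta]$, put
\[
 M_f[u]=\sum_n\frac{\mu_f(n)}{\sqrt n}\,u\Big(\frac{\log n}{\cL}\Big).
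\]
This is a polynomial of length $Q^\theta$. Let $|u|_*$ be the $C^k$ norm of $u$, for a sufficiently large absolute constant $k$.

Now let $\psi\ge0$ be smooth, not identically zero, and compactly supported in $(0,\theta)$. Our main mollifier is
\[
 M_f(z)=M_f[u_z],\qquad u_z(x)=\int_x^\infty\psi(y)\cosh\big(z(y-x)\big)\,dy,
\]
where $u_z$ is multiplied by a fixed smooth cutoff equal to $1$ for $x\ge0$ and to $0$ for $x\le-\eta$. It is an even entire function of $z$. Therefore
\[
 F_f(z)=\Lambda_f(z)M_f(z)
\]
is entire, is real on the real axis, and satisfies $F_f(-z)=\ve_fF_f(z)$. Put $c_+=\cosh$, $c_-=\sinh$, and
\[
 h(z)=\int_0^1\psi(x)e^{zx}dx,\qquad \Phi(z)=\tfrac12e^zh(z),\qquad s_\pm(z)=\Phi(z)\pm\Phi(-z).
\]

\begin{theorem}\label{thm:moments}
As $q\to\infty$ we have, locally uniformly in $z_1,z_2\in\mathbb C$,
\[
 \cA\Big(1_{\ve_f=\pm1}\prod_{j=1}^2\big(F_f(z_j)-s_\pm(z_j)\big)\Big)\longrightarrow
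 \frac12\int_0^1\psi(x)^2dx\int_0^1c_\pm(z_1x)c_\pm(z_2x)\,dx .
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{An upper bound}

\begin{lemma}\label{lem:upper}
In any fixed vertical strip, $\|\xi_f(z)M_f[u]\|\ll|u|_*(1+|z|)^B$.
\end{lemma}

\begin{proof}
With $\hat u(v)=\int u(x)e^{vx}dx$ we have $M[u]=\frac1{2\pi i}\int_{(1)}\hat u(v)L(v)^{-1}dv$. Lemma \ref{lem:ratio} and Minkowski's inequality give $\E_W[|L(a)M[u]|^2]^{1/2}\ll|u|_*(1+|a|)^B$ for $\Re a\ge1$. Insert this in the integral defining $D(z)$, with $c=\max(1,1-\Re z)$. Then apply \eqref{eq:model} to $|D(z)|^2$ and $|M[u]|^2$. We obtain
\begin{equation}\label{eq:DM}
 \|D_f(z)M_f[u]\|\ll|u|_*(1+|z|)^Be^{\Re z+c+\eta c/2}.
\end{equation}
Here the implied constant is independent of the strip, provided that $q$ is large in terms of the strip.

Let $S=\sup_t\|\xi_f(it)M_f[u]\|(1+|t|)^{-B}$, which is finite. By \eqref{eq:AFE1} and \eqref{eq:DM} we have $S\ll|u|_*+\delta_qS$, and so $S\ll|u|_*$. A second application of \eqref{eq:AFE1} gives the lemma.
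\end{proof}

\subsection{The second moment}
We show that, locally uniformly,
\begin{equation}\label{eq:second}
\begin{split}
 \cA\big(F_f(z_1)F_f(z_2)\big)&\to\Phi(z_1)\Phi(z_2)+\Phi(-z_1)\Phi(-z_2)\\
 &\qquad+\frac12\int_0^1\psi^2\int_0^1\cosh\big((z_1+z_2)x\big)dx .
\end{split}
\end{equation}
The left side is holomorphic, and is locally bounded by lemma \ref{lem:upper}. By Vitali's theorem it suffices to treat fixed $z_1,z_2$ with $z_1+z_2\ne0$. By \eqref{eq:AFE2}, lemma \ref{lem:upper} and \eqref{eq:model}, the left side equals
\[
 \E_W\big[\big(D(z_1,z_2)+D(-z_1,-z_2)\big)M(z_1)M(z_2)\big]+o(1).
\]
For $c\ge1+|z|$, Laplace inversion gives
\begin{equation}\label{eq:Mint}
 M(z)=\frac1{2\pi i}\int_{(c)}\frac{v\,h(v)}{v^2-z^2}\frac{dv}{L(v)}.
\end{equation}
We use lemma \ref{lem:ratio}, dominated convergence, and the identity
\[
 (a+v_2)(b+v_1)=(a+b)(v_1+v_2)+(v_1-a)(v_2-b).
\]
They show that $\E_W[D(\pm z_1,\pm z_2)M(z_1)M(z_2)]$ tends to
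\begin{equation}\label{eq:K}
 \frac1{2\pi i}\int_{(c)}K(v\pm z_1,v\pm z_2)g(v)\frac{dv}v,\qquad
 K(a,b)=\frac{e^{a+b}}4\Big(I(a,b)+\frac{J(a,b)}{a+b}\Big),
\end{equation}
where
\begin{align*}
 I(a,b)&=\frac1{(2\pi i)^2}\int_{(c)}\int_{(c)}\frac{(v_1+a)(v_2+b)}{(v_1^2-z_1^2)(v_2^2-z_2^2)}\,h(v_1)h(v_2)\,dv_1dv_2,\\
 J(a,b)&=\frac1{(2\pi i)^2}\int_{(c)}\int_{(c)}\frac{(v_1^2-a^2)(v_2^2-b^2)}{(v_1^2-z_1^2)(v_2^2-z_2^2)}\,\frac{h(v_1)h(v_2)}{v_1+v_2}\,dv_1dv_2 .
\end{align*}
Both are polynomials in $a,b$, and $J$ is even in each variable. Moreover
\[
 I(\pm z_1,\pm z_2)=h(\pm z_1)h(\pm z_2),\qquad J(\pm z_1,\pm z_2)=\int_0^1\psi^2 .
\]
Move the contour in \eqref{eq:K} to $\Re v=-\infty$, as the decay of $e^{2v}g(v)$ permits. The residues at $v=\mp(z_1+z_2)/2$ for the two signs cancel, since $J$ is even and $g(v)/v$ is odd. The residues at $v=0$ give $K(z_1,z_2)+K(-z_1,-z_2)$, which is the right side of \eqref{eq:second}.

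\subsection{The first moment and the root number}
We show that
\begin{equation}\label{eq:first}
 \cA(F_f(z))\to\Phi(z),\qquad \cA(\ve_f)\to0 .
\end{equation}
No formula for $\ve_f$ is needed. Fix a large $\sigma>0$, and note that $\Phi(\sigma)\gg e^\sigma$. By \eqref{eq:model}, \eqref{eq:Mint} and lemma \ref{lem:ratio},
\[
 \cA\big(D_f(\sigma)M_f(\sigma)\big)\to
 \frac1{(2\pi i)^2}\int_{(c)}\int_{(c)}\frac{e^{\sigma+v}(v_1+\sigma+v)}{2(v_1^2-\sigma^2)}\,h(v_1)g(v)\,dv_1\frac{dv}v=\Phi(\sigma).
\]
We have $|u_\sigma|_*\ll\sigma^Be^{(\theta+\eta)\sigma}$, so \eqref{eq:DM} gives
\[
 \limsup_{q\to\infty}\|D_f(-\sigma)M_f(\sigma)\|\ll e^{(\theta+2\eta)\sigma}.
\]
By \eqref{eq:AFE1}, the same bound holds for $\limsup_q|\cA(F_f(\sigma))-\Phi(\sigma)|$. Combining this with \eqref{eq:second} at $z_1=z_2=\sigma$, we find that
\[
 \limsup_{q\to\infty}\big\|F_f(\sigma)/\Phi(\sigma)-1\big\|^2\ll1/\sigma .
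\]
Thus, up to errors which tend to $0$ when first $q$ and then $\sigma$ tend to infinity, the two averages in \eqref{eq:first} equal
\[
 \frac{\cA(F_f(z)F_f(\sigma))}{\Phi(\sigma)}\qquad\text{and}\qquad
 \frac{\cA(\ve_fF_f(\sigma)^2)}{\Phi(\sigma)^2}=\frac{\cA(F_f(\sigma)F_f(-\sigma))}{\Phi(\sigma)^2}.
\]
By \eqref{eq:second} these tend to $\Phi(z)$ and $0$. This proves \eqref{eq:first}, and the convergence is locally uniform by Vitali's theorem.

Finally, $1_{\ve_f=\pm1}F_f(z)=\frac12(F_f(z)\pm F_f(-z))$. Expanding the product in theorem \ref{thm:moments} and inserting \eqref{eq:second} and \eqref{eq:first} completes its proof. \qed

\section{Mollification away from the critical line}\label{sec:away}

For $A\ge2$ let $\mathcal E_A$ be the set of $f\in H_2(q)$ for which $\Lambda_f$ has a zero with $\Re z\ge A$ and $|\Im z|\le2\Re z$.

\begin{lemma}\label{lem:density}
We have $\cA(1_{\mathcal E_A})\ll e^{-A/5}$.
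\end{lemma}

\begin{proof}
Take $\theta=1/2$, fix $u$ as in \S\ref{sec:near} with $u=1$ on $[0,1/4]$, and put
\[
 G_f(z)=\Gamma(1+z/\cL)\big(L_f(z)M_f[e^{-zx}u(x)]-1\big).
\]
On $\Re z=1$, lemma \ref{lem:upper} gives $\|G_f(z)\|\ll(1+|z|)^B$. On $\Re z=2\cL$ we have
\[
 G_f(z)\ll\sum_{n>Q^{1/4}}\tau_4(n)n^{-5/2}\ll Q^{-1/4}.
\]
Apply the three lines theorem to the vector-valued function $(1+z)^{-B}(G_f(z))_f$. It yields
\[
 \|G_f(z)\|\ll(1+|z|)^Be^{-\Re z/8}\qquad(1\le\Re z\le2\cL).
\]
Let $f\in\mathcal E_A$, with zero $z_0$. Then $\Re z_0\le\cL/2$, so $|G_f(z_0)|=|\Gamma(1+z_0/\cL)|\gg1$. By subharmonicity, the integral of $|G_f|^2$ over $|z-z_0|\le1$ is $\gg1$. The lemma follows on integrating $\|G_f(z)\|^2$ over the region $A-1\le\Re z\le\cL$, $|\Im z|\le2\Re z+3$.
\end{proof}

\section{Removing the harmonic weights}\label{sec:weights}

\subsection{Comparison with the natural average}

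\begin{lemma}\label{lem:weights}
Given $\epsilon>0$, one can choose $p_0$ and the $W_p$ so that, for all large $q$ and every $\mathcal E\subset H_2(q)$, we have $|\mathcal E|/|H_2(q)|\le\cA(1_{\mathcal E})+\epsilon$.
\end{lemma}

\begin{proof}
Let $x=q^{1/10}$ and $Z'=\sum_{n\le x^2,\,(n,q)=1}\lambda(n^2)n^{-1}e^{-n/x}$. We first show that $Z_f=Z'_f+o(1)$ uniformly outside a set of $O(q^{2/3})$ forms.

A form with complex multiplication comes from a Hecke character, of fixed infinity type and conductor $\mathfrak f$, of an imaginary quadratic field of discriminant $d$, where $|d|N\mathfrak f=q$. The restriction of this character to $\mathbb Z$ is prescribed. Each pair $(d,\mathfrak f)$ therefore gives at most $(|d|N\mathfrak f)^{1/2+o(1)}$ characters, and there are at most $q^{1/2+o(1)}$ such forms in all.

For the other $f$, the lift $\sym^2f$ is cuspidal on $\mathrm{GL}_3$ \cite{GJ}. It determines $f$ up to a quadratic twist \cite{Ram}, so each lift comes from $q^{o(1)}$ forms. We apply the density theorem of Kowalski--Michel \cite[Theorem 2]{KM02}. It concerns a family of $q^{O(1)}$ cuspidal representations of conductor $q^{O(1)}$ which satisfy the Ramanujan bound and have the same component at infinity. For $\alpha\ge3/4$ and $T\ge2$, it bounds their total number of zeros in $\Re s\ge\alpha$, $|\Im s|\le T$ by $O(T^Bq^{B(1-\alpha)/(2\alpha-1)})$.

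Hence, for a small $c>0$ and all but $O(q^{2/3})$ forms, $L(s,\sym^2f)$ is entire and has no zero in $\Re s\ge1-2c$, $|\Im s|\le\log^3q$. For these forms the Borel--Carath\'eodory and three circles theorems give $Z(s,f)\ll q^{o(1)}$ in $\Re s\ge1-c$, $|\Im s|\le\log^2q$. Shifting the contour in $\frac1{2\pi i}\int_{(1)}Z(1+s,f)\Gamma(s)x^sds$ now gives $Z_f=Z'_f+o(1)$.

In the random model, $Z'$ differs from $\prod_{p\nmid q}\sum_{j\ge0}\lambda(p^{2j})p^{-j}$ by $o(1)$ in mean square. Dropping the factors with $p>p_0$ costs $O(1/p_0)$ in mean square. Each factor is a positive continuous function of $\lambda(p)$ with mean $1$. So we can choose $p_0$ and the $W_p$, independently of $q$, with $\E|Z'-W|^2\le\epsilon^2/4$ for large $q$. Every non-exceptional form satisfies
\[
 1\le\big(W_f+|Z'_f-W_f|+o(1)\big)/Z_f .
\]
Sum this over $\mathcal E$. By Cauchy's inequality and lemma \ref{lem:PTF}, the last two terms contribute at most $(\epsilon/2+o(1))|H_2(q)|$.
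\end{proof}

\subsection{Passing to the limit}
From now until \S\ref{sec:high}, the functions $\Phi$ and $s_\pm$ are those attached to $\psi(x)=x$ on $[0,1]$. Thus
\begin{equation}\label{eq:s}
\begin{gathered}
 \Phi(z)=\frac{(z-1)e^{2z}+e^z}{2z^2},\\
 s_\pm(z)=\int_0^1x\,c_\pm\big(z(1+x)\big)\,dx=\sum_{(-1)^k=\pm1}\frac{k2^{k+1}+1}{(k+2)!}\,z^k .
\end{gathered}
\end{equation}
Let $\Omega$ be either $[0,\infty)$ or the half-plane $\Re w\ge0$. Let $\cN_\Omega(q)$ be the number of $f\in H_2(q)$ for which $\wt\Lambda_f$ has at least two zeros in $\Omega$.

\begin{lemma}\label{lem:limit}
Given $\epsilon>0$, there are a random sign $\ve$ and a random real entire function $F$, with $F(-z)=\ve F(z)$, such that
\[
 \limsup_{q\to\infty}\frac{\cN_\Omega(q)}{|H_2(q)|}\le\mathbb P\big(\wt F\text{ has at least two zeros in }\Omega\big)+2\epsilon,
\]
and such that, for every real polynomial $P$ with $P(-x)=\pm P(x)$,
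\begin{equation}\label{eq:noise}
 \E\Big[1_{\ve=\pm1}\Big(P\big(\tfrac d{dz}\big)(F-s_\pm)(0)\Big)^2\Big]\le\frac16\int_0^1P(x)^2dx .
\end{equation}
\end{lemma}

\begin{proof}
Choose $W$ by lemma \ref{lem:weights}, and then $A$ so that $\cA(1_{\mathcal E_A})\le\epsilon$. If $f\notin\mathcal E_A$ is counted by $\cN_\Omega(q)$, then for any $\psi$ the function $\wt F_f$ has two zeros in the compact set $\Omega'=\Omega\cap\{|w|\le2A^2\}$.

Take functions $\psi_j$ as in \S\ref{sec:near}, with $\theta_j\to1$, which tend to $x$ in $L^2(0,1)$. Take levels $q_j$ realizing the upper limit, so large that theorem \ref{thm:moments} holds for $\psi_j$ with error at most $1/j$ on $|z_1|,|z_2|\le j$. Along this sequence, the conclusion of theorem \ref{thm:moments} holds with $\psi(x)=x$, for which $\frac12\int\psi^2=\frac16$.

In particular $\|F_f(z)\|$ is locally bounded. By Cauchy's formula and Montel's theorem, the laws of $(\ve_f,F_f)$ under $\cA$ are tight for the topology of locally uniform convergence. Let $(\ve,F)$ be a weak limit of a subsequence. By Hurwitz's theorem, the condition that $\wt F$ has two zeros in $\Omega'$, which includes $F\equiv0$, is closed. The first assertion follows from the portmanteau theorem. For \eqref{eq:noise}, apply $P(\partial_{z_1})P(\partial_{z_2})$ at the origin in theorem \ref{thm:moments}, and use Fatou's lemma.
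\end{proof}

\section{Proof of theorem \ref{thm:RZ}}

Take $\Omega=[0,\infty)$. If $L(s,f)$ has a real zero $s>1/2$, then $\wt\Lambda_f$ has at least two zeros in $\Omega$ by \eqref{eq:pos}. Let $F$ be as in lemma \ref{lem:limit}, and put
\[
 \Pi_k(x)=x^{k+2}-\frac{2k+1}{2k+3}x^k,\qquad\text{so that}\qquad\int_0^1\Pi_k^2=\frac4{(2k+3)^2(2k+5)}.
\]
Suppose that $\Pi_k(\frac d{dz})F(0)>0$ for all $k$ with $(-1)^k=\ve$. Then every Taylor coefficient of $\wt F$ which follows a non-negative one is positive. If all the coefficients are negative, $\wt F$ has no zero in $\Omega$. Otherwise let $j$ be the index of the first non-negative one. Then $w^{-j}\wt F(w)$ has positive derivative for $w>0$. The same holds at $w=0$ if $j=0$, while $\wt F(0)\neq0$ if $j>0$. In every case $\wt F$ has at most one zero in $\Omega$.

We have $\Pi_k(\frac d{dz})s_\pm(0)=\int_0^1x\,\Pi_k(1+x)dx$. For $k=0,1,2$ this equals $1.25$, $1.95$, $3.288\ldots$. For $k\ge3$ it exceeds $d_k=\int_0^1x^2(2+x)(1+x)^kdx$. The sequence $d_k$ is log-convex, with $d_3=5.19\ldots$ and $d_4=9.43\ldots$, so $d_k\ge5(3/2)^{k-3}$. By \eqref{eq:noise} and Chebyshev's inequality, the probability of two zeros in $\Omega$ is at most
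\[
 \frac16\Big(\frac4{45\cdot1.25^2}+\frac4{175\cdot1.95^2}+\frac4{441\cdot3.28^2}+\frac4{891\cdot25}\cdot\frac95\Big)<0.0107 .
\]
Theorem \ref{thm:RZ} follows from lemma \ref{lem:limit}. \qed

\section{Proof of theorem \ref{thm:SP}}\label{sec:SP}

Take $\Omega=\{\Re w\ge0\}$. Let $P_n$ be the Legendre polynomials, so that $\int_0^1P_n^2=1/(2n+1)$. For $(-1)^n=\pm1$, the modified spherical Bessel function is
\[
 i_n(z)=\int_0^1P_n(x)c_\pm(zx)\,dx=\frac{z^ng_n(z^2)}{(2n+1)!!},\qquad
 g_n(w)=\sum_{m\ge0}\frac{(2n+1)!!\,(w/2)^m}{m!\,(2n+2m+1)!!}.
\]
Every entire function $G$ has the locally uniformly convergent Neumann expansion $G(z)=\sum_n(2n+1)\big(P_n(\frac d{dz})G\big)(0)\,i_n(z)$; see \cite[\S16.13]{Wat}. Put
\[
 e_n(w)=w^{\lfloor n/2\rfloor}g_n(w),\qquad N_n=\frac{((2n+1)!!)^2}{2n+1}.
\]
By \eqref{eq:noise}, on the event $\ve=\pm1$ the function of lemma \ref{lem:limit} has the form
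\begin{equation}\label{eq:exp}
 \wt F=\wt s_\pm-\sum_{(-1)^n=\pm1}x_ne_n,\qquad x_n\in\mathbb R,\qquad \E\big[1_{\ve=(-1)^n}x_n^2\big]\le\frac1{6N_n}.
\end{equation}
We choose semi-axes $R_n$, and write $\gamma_n=N_nR_n^2$. For $n\le6$ we take
\[
\begin{array}{c|ccccccc}
 n&0&1&2&3&4&5&6\\\hline
 R_n&11&6&0.625&0.3&0.045&0.008&0.001\\
 \gamma_n&121&108&17.578\ldots&141.75&200.93\ldots&628.68\ldots&1404.7\ldots
\end{array}
\]
For $n\ge7$ we define $R_n>0$ by $\gamma_n=14\binom{n+4}8$. Since $\sum_{n\ge7}\binom{n+4}8^{-1}=1/105$, we have
\begin{equation}\label{eq:cost}
 \sum_{n\ge0}\frac1{6\gamma_n}<0.01491 .
\end{equation}

\begin{claim}\label{claim}
Fix a sign, and let $n$ run over the integers $n\ge0$ with $(-1)^n=\pm1$. If the real numbers $x_n$ satisfy $\sum x_n^2/R_n^2<1$, then $G=\wt s_\pm-\sum x_ne_n$ has at most one zero in $\Omega$.
\end{claim}

\begin{proof}[Proof of Claim]
For $w\in\Omega$ write $w=z^2$ with $|\Im z|\le r=\Re z$.

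\smallskip
\emph{Step 1: $\wt s_\pm$ has no zero in $\Omega$.}
We have $\wt s_\pm(0)>0$ and $|\Phi(-z)|\le e^{-r}/4$. For $0<r\le2$,
\[
 |\Phi(z)|\ge\Re\big(e^{-3i\Im z/2}\Phi(z)\big)\ge\tfrac14e^r\cos(r/2)>\tfrac14e^{-r}.
\]
For $r\ge2$, \eqref{eq:s} gives $|\Phi(z)|\ge((r-1)e^{2r}-e^r)/(4r^2)>1$.

\smallskip
\emph{Step 2: large $w$.}
For every $n$ we have $\gamma_n\le144+57\binom{n+4}8$. Apply Parseval's identity to $c_\pm(zx)=\sum(2n+1)i_n(z)P_n(x)$ and to its fourth derivative in $x$. The $P_n^{(4)}$ are orthogonal for the weight $(1-x^2)^4$, with $\int_0^1(1-x^2)^4(P_n^{(4)})^2=8!\binom{n+4}8/(2n+1)$. Also $|z|^8\le16r^8$ and $|c_\pm(zx)|^2\le(\cosh2rx+1)/2$. By Cauchy's inequality,
\begin{equation}\label{eq:large}
\begin{split}
 \Big|\sum x_nz^ng_n(z^2)\Big|^2&\le\sum\gamma_n(2n+1)|i_n(z)|^2\\
 &\le144\,\frac{\sinh2r+2r}{4r}+57\cdot\frac{4r^8}{8!}\int_{-1}^1(1-x^2)^4(e^{2rx}+1)\,dx .
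\end{split}
\end{equation}
Since $|s_\pm(z)|\gg e^{2r}/r$ for large $r$, the zeros of $G$ in $\Omega$ lie in a bounded set independent of the $x_n$.

Now let $w=iy$ with $y\ge\sqrt{500}$, so that $z=r(1+i)$ with $r>10/3$. Here $|c_\pm(zx)|^2=(\cosh2rx\pm\cos2rx)/2$, so $\sinh 2r+2r$ may be replaced by $\sinh2r+1$ in \eqref{eq:large}. For the second term we use
\[
 r^{10}e^{-(4-2x)r}\le\frac{(5/e)^{10}}{(2-x)^{10}},\qquad
 3^5\int_{-1}^1\frac{(1-x^2)^4}{(2-x)^{10}}\,dx=\int_{-1}^1(1-x^2)^4dx=\frac{256}{315}.
\]
The left side of \eqref{eq:large}, multiplied by $r^2e^{-4r}$, is therefore at most
\[
 18re^{-2r}(1+2e^{-2r})+\frac{228}{8!}\cdot\frac{256}{315}\Big(\frac{(5/e)^{10}}{243}+r^{10}e^{-4r}\Big)<0.077+0.010 .
\]
On the other hand, $|z-1|\ge\sqrt2(r-1/2)$, so by \eqref{eq:s},
\[
 4re^{-2r}|s_\pm(z)|\ge\sqrt2\Big(1-\frac1{2r}\Big)-\frac{e^{-r}}r-re^{-3r}>1.19 .
\]
Thus $r^2e^{-4r}|s_\pm(z)|^2>0.088$. It follows that $G(iy)\ne0$ for $y^2\ge500$.

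\smallskip
\emph{Step 3: the segment $y^2\le500$.}
Put $t=y^2/100\in[0,5]$. For a real entire function $E$ let
\[
 TE=\alpha\,\Re E(iy)+\beta\,\frac{\Im E(iy)}y,\qquad
 (\alpha,\beta)=\begin{cases}(t-3,\ 18-18t)&\text{for the sign }+,\\(t-5,\ 50-30t)&\text{for the sign }-.\end{cases}
\]
At $t=0$ this means $\alpha E(0)+\beta E'(0)$. We shall prove that
\begin{equation}\label{eq:T}
 T\wt s_\pm\ge\Big(\sum R_n^2(Te_n)^2\Big)^{1/2}\quad\text{and}\quad T\wt s_\pm>0\qquad(0\le t\le5).
\end{equation}
Cauchy's inequality then gives $TG>0$. So $G(iy)\ne0$ for $0<y^2\le500$, and a zero of $G$ at the origin is simple.

We first bound the terms with $n\ge7$. The zeros $\rho$ of $g_n$ are negative, and its first Taylor coefficients give $\sum\rho^{-2}=1/(2(2n+3)^2(2n+5))$. Hence $|g_n(iy)|^2=\prod(1+y^2/\rho^2)\le1.047$. Also $500R_{n+2}^2/R_n^2\le0.048$. Moreover,
\[
 (Te_n)^2\le(\alpha^2y^2+\beta^2)\,y^{-2}|e_n(iy)|^2,
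\]
and $\alpha^2y^2+\beta^2$ is at most $7184$ for the sign $+$ and $10^4$ for the sign $-$. Since $R_8^2<9.93\cdot10^{-11}$ and $R_7^2<8.44\cdot10^{-9}$, we get
\[
 \sum_{n\ge8\text{ even}}R_n^2(Te_n)^2\le1.1\cdot7184\,R_8^2y^6\le4t^2,\qquad
 \sum_{n\ge7\text{ odd}}R_n^2(Te_n)^2\le1.1\cdot10^4R_7^2y^4\le t^2 .
\]

The remaining terms are read off from the power series of $s_\pm$ and $g_n$. With coefficients rounded in the last place,
\begin{align*}
 T\wt s_+&=11.25+7.1696t-9.7606t^2+6.5821t^3-0.82425t^4\\
 &\hskip150pt+0.026840t^5-0.000325t^6+\cdots,\\
 R_0Te_0&=1.5714t-6.0979t^2+0.2587t^3-0.00162t^4+\cdots,\\
 R_2Te_2&=11.25-0.0893t-2.7633t^2+0.1589t^3-0.00110t^4+\cdots,\\
 R_4Te_4&=9.8182t-1.9196t^2+0.3240t^3-0.00293t^4+\cdots,\\
 R_6Te_6&=-1.8t+0.8882t^2+0.2575t^3-0.00387t^4+\cdots,\\[4pt]
 T\wt s_-&=16.25-4.2766t+0.5266t^2+0.8145t^3-0.09633t^4\\
 &\hskip150pt+0.002652t^5-0.000027t^6+\cdots,\\
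 R_1Te_1&=-3.2698t-1.1605t^2+0.0356t^3-0.00017t^4+\cdots,\\
 R_3Te_3&=15-2.5606t-0.7529t^2+0.0376t^3-0.00021t^4+\cdots,\\
 R_5Te_5&=2.4615t-0.1082t^2+0.0378t^3-0.00029t^4+\cdots.
\end{align*}
The constant terms are exact. For $t\le5$ each series alternates, with decreasing terms, from its last displayed term onwards.

Replace each $R_nTe_n$ by its cubic part rounded to two decimals, and append the bound for the tail as a last coordinate. This gives the vectors
\[
 V_+=\begin{pmatrix}1.57t-6.10t^2+0.26t^3\\11.25-0.09t-2.76t^2+0.16t^3\\9.82t-1.92t^2+0.32t^3\\-1.80t+0.89t^2+0.26t^3\\2t\end{pmatrix},\quad
 V_-=\begin{pmatrix}-3.27t-1.16t^2+0.04t^3\\15-2.56t-0.75t^2+0.04t^3\\2.46t-0.11t^2+0.04t^3\\t\end{pmatrix}.
\]
The replacement causes an error of Euclidean norm at most $0.003t+0.005t^2+0.006t^3+b_\pm t^4$, where $b_+=0.0053$ and $b_-=0.0005$. After subtracting this error, $T\wt s_\pm$ is still at least $S_\pm$ on $[0,5]$, where
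\begin{align*}
 S_+&=11.25+7.16t-9.77t^2+6.57t^3-0.83t^4+0.025t^5,\\
 S_-&=16.25-4.28t+0.52t^2+0.80t^3-0.097t^4+0.0025t^5 .
\end{align*}
As $V_\pm\neq0$, \eqref{eq:T} will follow from $S_\pm\ge|V_\pm|$. Direct evaluation gives these lower bounds.
\[
\begin{array}{c|ccccccccc}
 t&0&0.5&1&1.5&2&2.5&3&4&5\\\hline
 S_+-|V_+|&0&1.6&1.6&1.4&2.0&4.9&10&30&49\\
 S_--|V_-|&1.25&0.59&0.40&0.50&0.66&0.93&1.5&4.8&10
\end{array}
\]
On $[0,5]$ we have $S_+''\le25$, $|V_+''|\le15$, $S_-''\le7$ and $|V_-''|\le3$. Compare $S_\pm$ and $V_\pm$ with their linear interpolants between consecutive nodes at distance $l$. By the convexity of the norm, $S_\pm-|V_\pm|$ is at least the smaller of its two end values, less $5l^2$ for the sign $+$ and less $5l^2/4$ for the sign $-$.

The table now settles everything except $[0,1/2]$ for the sign $+$. On that interval $S_+\ge11.25+3.8t$ and $|V_+|^2\le11.25^2+107t^2$, which suffices. This proves \eqref{eq:T}.

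\smallskip
\emph{Step 4: counting the zeros.}
Steps 2 and 3 apply to $G_\tau=\wt s_\pm-\tau\sum x_ne_n$ for all $0\le\tau\le1$, and $G_0$ has no zero in $\Omega$ by step 1. As $\tau$ increases, a zero can enter $\Omega$ only through the origin, and only as a simple zero. But $G_\tau(0)$ is an affine function of $\tau$ which is non-zero at $\tau=0$, so this happens at most once. Hence $G_1$ has at most one zero in $\Omega$.
\end{proof}

By \eqref{eq:exp}, \eqref{eq:cost} and Markov's inequality, the hypothesis of the claim fails for $\wt F$ with probability less than $0.01491$. By lemma \ref{lem:limit}, for large $q$ at least $98.5\%$ of the functions $\wt\Lambda_f$ have at most one zero in $\Omega$.

Such a zero is real and simple, and by \eqref{eq:pos} it cannot be positive. For these $f$, therefore, $L(s,f)$ has no zero in $\mathcal R$, and Hadamard's theorem gives
\[
 \wt\Lambda_f(w)=Cw^m\prod_\rho(1-w/\rho),\qquad C>0,\quad m\le1,\quad\Re\rho<0 .
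\]
In particular the central zero has order at most $3$. Pairing conjugate zeros writes the product as an infinite product of polynomials with positive coefficients. So the coefficient of $w^j$ is positive for every $j\ge m$, and $L(s,f)$ is super-positive. \qed

\section{Proof of theorem \ref{thm:high}}\label{sec:high}

Let $\epsilon>0$. Choose $W$ by lemma \ref{lem:weights} and $A$ with $\cA(1_{\mathcal E_A})\le\epsilon$, and put $R=5A^2$. For $f\notin\mathcal E_A$, every zero $\rho$ of $\wt\Lambda_f$ satisfies
\begin{equation}\label{eq:where}
 |\rho|\le R\qquad\text{or}\qquad|\arg(-\rho)|\le\pi/3 .
\end{equation}
Fix any $\psi$ as in \S\ref{sec:near}. By the proof of \eqref{eq:first}, we can fix $\sigma\ge4A$ such that, for large $q$, we have $F_f(\sigma)\ge\Phi(\sigma)/2$ outside a set of $\cA$-measure $\epsilon$. Below, constants may depend on all these choices.

Lemma \ref{lem:upper} and Cauchy's formula give $\|\Lambda_f'(\sigma)M_f(\sigma)\|\ll1$. After discarding one more set of measure $\epsilon$, we have $\Lambda_f'(\sigma)/\Lambda_f(\sigma)\ll1$. By Hadamard's theorem, $\sum_\rho\Re\,(\sigma^2-\rho)^{-1}\ll1$. By \eqref{eq:where} each term is $\gg1/(1+|\rho|)$. Hence there is a constant $C$ such that
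\[
 \wt\Lambda_f(w)=C_f\prod_{|\rho|\le R}(w-\rho)\sum_{j\ge0}a_jw^j,\qquad
 \sum_{j\ge0}a_jw^j=\prod_{|\rho|>R}(1-w/\rho),
\]
where $C_f>0$, the finite product has degree $d\le C$, and $\sum_{|\rho|>R}|\rho|^{-1}\le C$.

By \eqref{eq:where}, each real linear or quadratic factor of the infinite product has a positive log-concave sequence of coefficients. Convolution preserves this property, so $(a_j)$ is positive and log-concave. Since $a_0=1$ and $a_j\le C^j/j!$, we get
\[
 a_{j+1}/a_j\le a_j^{1/j}\le eC/j\qquad(j\ge1).
\]
The coefficient of $w^{j+d}$ in $\wt\Lambda_f/C_f$ is therefore at least
\[
 a_j-\sum_{i=1}^d\binom diR^ia_{j+i}\ge a_j\Big(2-\big(1+eCR/j\big)^d\Big).
\]
This is positive once $j$ exceeds a bound depending only on $\epsilon$. By lemma \ref{lem:weights}, the discarded forms make up a proportion at most $4\epsilon$ of $H_2(q)$. Since $\epsilon$ was arbitrary, the theorem follows. \qed

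\begin{thebibliography}{BBDDM17}

\bibitem[BBDDM17]{BBDDM}
O.~Barrett, P.~Burkhardt, J.~DeWitt, R.~Dorward, and S.~J. Miller.
One-level density for holomorphic cusp forms of arbitrary level.
{\em Res. Number Theory}, 3, 2017. arXiv:1604.03224.

\bibitem[CSn07]{CSn}
J.~B. Conrey and N.~C. Snaith.
Applications of the $L$-functions ratios conjectures.
{\em Proc. Lond. Math. Soc.}, 94:594--646, 2007.

\bibitem[CS02]{CS}
J.~B. Conrey and K.~Soundararajan.
Real zeros of quadratic Dirichlet $L$-functions.
{\em Invent. Math.}, 150:1--44, 2002.

\bibitem[DFI94]{DFI}
W.~Duke, J.~B. Friedlander, and H.~Iwaniec.
Bounds for automorphic $L$-functions. II.
{\em Invent. Math.}, 115:219--239, 1994.

\bibitem[FH95]{FH}
S.~Friedberg and J.~Hoffstein.
Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$.
{\em Ann. of Math.}, 142:385--423, 1995.

\bibitem[GJ78]{GJ}
S.~Gelbart and H.~Jacquet.
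A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$.
{\em Ann. Sci. \'Ecole Norm. Sup.}, 11:471--542, 1978.

\bibitem[GH16]{GH16}
D.~Goldfeld and B.~Huang.
Super-positivity of a family of L-functions.
arXiv:1612.09359.

\bibitem[GH18]{GH18}
D.~Goldfeld and B.~Huang.
Super-positivity of a family of L-functions in the level aspect.
arXiv:1803.05394.

\bibitem[GZ86]{GZ}
B.~H. Gross and D.~B. Zagier.
Heegner points and derivatives of $L$-series.
{\em Invent. Math.}, 84:225--320, 1986.

\bibitem[Guo96]{Guo}
J.~Guo.
On the positivity of the central critical values of automorphic $L$-functions for $\mathrm{GL}(2)$.
{\em Duke Math. J.}, 83:157--190, 1996.

\bibitem[IS00]{IS}
H.~Iwaniec and P.~Sarnak.
The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros.
{\em Israel J. Math.}, 120:155--177, 2000.

\bibitem[KM99]{KM99}
E.~Kowalski and P.~Michel.
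The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions.
{\em Duke Math. J.}, 100:503--542, 1999.

\bibitem[KM02]{KM02}
E.~Kowalski and P.~Michel.
Zeros of families of automorphic $L$-functions close to 1.
{\em Pacific J. Math.}, 207:411--431, 2002.

\bibitem[KMV00]{KMV}
E.~Kowalski, P.~Michel, and J.~VanderKam.
Non-vanishing of high derivatives of automorphic $L$-functions at the center of the critical strip.
{\em J. Reine Angew. Math.}, 526:1--34, 2000.

\bibitem[Mar05]{Mar}
G.~Martin.
Dimensions of the spaces of cusp forms and newforms on $\Gamma_0(N)$ and $\Gamma_1(N)$.
{\em J. Number Theory}, 112:298--331, 2005.

\bibitem[Ram00]{Ram}
D.~Ramakrishnan.
Recovering modular forms from squares.
Appendix to a paper of W.~Duke and E.~Kowalski, {\em Invent. Math.}, 139:1--39, 2000.

\bibitem[Sel46]{Sel}
A.~Selberg.
Contributions to the theory of Dirichlet's $L$-functions.
{\em Skr. Norske Vid. Akad. Oslo. I.}, 1946(3), 1946.

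\bibitem[SZ80]{SZ}
H.~M. Stark and D.~Zagier.
A property of $L$-functions on the real line.
{\em J. Number Theory}, 12:49--52, 1980.

\bibitem[Wat44]{Wat}
G.~N. Watson.
{\em A treatise on the theory of Bessel functions}, second edition.
Cambridge University Press, 1944.

\bibitem[YZ17]{YZ}
Z.~Yun and W.~Zhang.
Shtukas and the Taylor expansion of $L$-functions.
{\em Ann. of Math.}, 186:767--911, 2017.

\end{thebibliography}
\end{document}
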